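\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Th}{\Theta}

\begin{document}

\title[Rigid threefolds corresponding to fiber products]{Rigid Calabi--Yau threefolds corresponding to fiber products with five singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a fiber product with five singular fibers of two non-isogenous semi-stable rational elliptic surfaces defined over $\QQ$ is always in correspondence with a rigid Calabi--Yau threefold. This is the main assertion of a conjecture of M.~Kapustka. Over $\CC$ we obtain the same conclusion whenever the product has no fiber of type $I_0\times I_5$ or $I_0\times I_7$.
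\end{abstract}
\maketitle

\section*{Introduction}

Let $S_1$, $S_2$ be non-isogenous semi-stable rational elliptic surfaces with section. By Schoen \cite{Sc}, a small resolution $\hat X$ of $X=S_1\times_{\PP^1}S_2$ is a Calabi--Yau threefold. Suppose that $X$ has five singular fibers. Hulek and Verrill \cite{HV} showed that elliptic ruled surfaces then account for all of $H^3(\hat X)$ except a piece of rank two, and used this to prove modularity. M.~Kapustka \cite[Conjecture 2.1]{Ka} conjectured that, if the surfaces are defined over $\QQ$, then $\hat X$ is in correspondence with a rigid Calabi--Yau threefold. He added that one should be able to take a resolved double octic.

The main theorem of \cite{Ka}, which is the best result known to us, excludes the fibers $I_0\times I_5$ and $I_0\times I_7$, and also $I_0\times I_6$ for a factor of type $62211$. Some further products fall under its statement but are not treated in its proof. Among them are those with a fiber $I_0\times I_3$, $I_0\times I_4$ or $I_0\times I_8$ coming from a factor without torsion sections. We therefore do not rely on that theorem.

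In this paper we construct the correspondence over $\CC$ in all cases except $I_0\times I_5$ and $I_0\times I_7$, and we show that these two exceptions are never defined over $\QQ$. Hence the conjectured correspondence always exists (Theorem \ref{main}). It is asked in \cite{Ka} whether all three exceptions can be ruled out over $\QQ$. The third one cannot (Example \ref{example}). We also obtain the double octic, up to birational equivalence, in many cases but not in all. As in \cite{Sc,HV}, Calabi--Yau threefolds are allowed to be non-projective.

Besides the isogenies and Kummer fibrations of \cite{Sc,KK,Ka} we use four constructions: gluing the factors along torsion, a relative Jacobian, a cyclic triple cover, and an elliptic fibration over $\FF_4$. Gluing elliptic curves is classical \cite{FK}. Intersections of two cubics similar to our triple cover occur in \cite{HR,Ki}. The change of fibration in the last construction is a $2$-neighbor step, as in \cite{Ku}.

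\section{Elliptic surfaces with at most five singular fibers}

By a \emph{surface} we mean a relatively minimal semi-stable rational elliptic surface $S\to\PP^1_t$ with zero section $O$. Its \emph{type} is the list of indices of its singular fibers. There are at least four of these, and surfaces with exactly four are called Beauville surfaces \cite{Be}. The components of the first, second and third fiber in the list are denoted by $\Th_i,\Th'_i,\Th''_i$. They are numbered cyclically, and $O$ meets the components with $i=0$. A section $\sigma\ne O$ meeting the component $i_v$ of the fiber $I_{k_v}$ has height
\begin{equation}\label{height}
2+2(\sigma\cdot O)-\sum_v c_v(\sigma),\qquad c_v(\sigma)=i_v(k_v-i_v)/k_v .
\end{equation}

\subsection{Sections and isogenies.}
The next lemma collects results of \cite{Be,OS} and the isogeny tables of \cite[\S2.1]{Ka}. The torsion-free surfaces of type $81111$ appear in \cite{OS} but not in those tables.

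\begin{lem}\label{isog}
\begin{enumerate}
\item Fix a singular fiber of a Beauville surface. By an isogeny we can pass to type $9111$, $8211$, $6321$ or $5511$, and make the given fiber either the first or the last one in the list.
\item A surface with five singular fibers either has no torsion section and is of type $81111$, $72111$, $54111$ or $53211$, or belongs to one of the following isogeny classes, written with corresponding fibers in the same position:
$$\{33321,11163\},\quad\{62211,31422\},\quad\{44211,22422,11811,11244\}.$$
\end{enumerate}
\end{lem}

We fix generators $\sigma$ of the Mordell--Weil groups as follows. The orders and heights are taken from \cite{OS}, and the components met by $\sigma$ follow from \eqref{height}.
$$
\begin{array}{c|c|c}
\text{type}&\text{order}&\text{components}\\\hline
9111&3&3\\ 8211&4&2,1\\ 6321&6&1,1,1\\ 5511&5&1,2
\end{array}
\qquad
\begin{array}{c|c|c}
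\text{type}&\text{height}&\text{components}\\\hline
81111&1/8&3\\ 72111&1/14&2,1\\ 54111&1/20&2,1\\ 53211&1/30&1,1,1\\ 43221&1/12&1,1,1,0
\end{array}
$$
Here $81111$ is the torsion-free type. For $43221$ there is a second generator $\tau$, of order two, meeting the components $2,0,1,1$.

\subsection{Equations and fields of definition.}
The following normal forms are obtained by Tate's method. The family of type $53211$ is that of Elkies \cite{El} in other coordinates.

\begin{lem}\label{forms}
A torsion-free surface of type $81111$ has an equation
$$y^2=x^3+ax^2+(tx+b)^2,\qquad a,b\in\CC^*.$$
A surface of type $72111$, $54111$ or $53211$ has an equation
$$y^2+(t-1)xy+aty=x^3+ax^2$$
with $a=q$, $a=qt$ or $a=q-t$ respectively, where $q\in\CC^*$ is an invariant of the surface. The discriminant of the second equation is
\begin{equation}\label{disc}
a^3t^2\big((t-1)^3+a(t^2-20t-8)-16a^2\big).
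\end{equation}
\end{lem}

\begin{proof}
By \eqref{height}, the sections $\sigma,2\sigma,3\sigma$ are disjoint from $O$, and so is $4\sigma$ for the last three types. Thus we can write $S$ as $y^2+a_1xy+a_3y=x^3+a_2x^2$, with $\sigma=(0,0)$ and with binary forms $a_i$ of degree $i$. The division polynomials at $\sigma$ are
$$\psi_2=a_3,\qquad\psi_3=a_2a_3^2,\qquad\psi_4=a_3^4(a_1a_2-a_3).$$
When $m\sigma$ is disjoint from $O$, the multiplication formula for local heights gives $2\operatorname{ord}_v\psi_m=m^2c_v(\sigma)-c_v(m\sigma)$.

For $81111$ it follows that $a_2$ and $a_3$ vanish only under $I_8$. We put this fiber at infinity and complete the square. For the other types, the orders of $(a_3,a_2,a_1a_2-a_3)$ under the reducible fibers are
\begin{gather*}
72111:\ (2,2,3),(1,0,0);\qquad 54111:\ (2,1,1),(1,1,2);\\
53211:\ (1,1,2),(1,1,1),(1,0,0).
\end{gather*}
Hence $a_3/a_2$ and $a_3/a_2-a_1$ are independent linear forms, and we take them as the coordinates $(t:1)$. Then $a_2$ is $q$, $qt$ or $q-ct$. In the last case the fiber $I_5$ at infinity forces $c=1$ in \eqref{disc}. The only choice made was the sign of $\sigma$, so $q$ is an invariant.
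\end{proof}

The four singular values of a Beauville surface have $j$-invariant
\begin{equation}\label{jvalues}
0,\qquad 1728,\qquad j_5=2^{14}31^3/5^3\quad\text{or}\quad j_6=2^273^3/3^4 .
\end{equation}
Indeed, they are equianharmonic, or harmonic, or $0,\infty$ and the roots of $t^2+11t-1$, or $0,1,9,\infty$ \cite{Be,HV}.

\begin{prop}\label{notQ}
Let $S$ be a surface defined over $\QQ$ with five singular fibers, one of type $I_5$ or $I_7$. Then the other four singular values are not those of a Beauville surface.
\end{prop}

\begin{proof}
The invariant $q$ of Lemma \ref{forms} lies in $\QQ^*$. We compute the $j$-invariant of the four points from \eqref{disc}. In each reduction modulo a prime below, the numerator and the denominator remain coprime as binary forms.

\emph{Type $72111$.} With $p=4q$ we get
$$j=\frac{64p(3p^2+70p-189)^3}{(p+1)^4(p-27)^3}
=1728+\frac{64(63p^3-91p^2+3213p-729)^2}{(p+1)^4(p-27)^3}.$$
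The quadratic has discriminant $2^{10}\cdot7$ and the cubic has no root modulo $5$, so $j\ne0,1728$. Modulo $13$ the values of $j$ at $p=0,\dots,12,\infty$ are
$$0,\infty,12,7,9,3,1,6,10,10,8,3,\infty,12,$$
whereas $j_5\equiv4$ and $j_6\equiv11$.

\emph{Type $54111$.} With $p=8q$ we get
$$j=-\frac{256p(p^3+20p^2+130p+270)^3}{(p+8)^2(4p+27)^3}.$$
The cubic is an Eisenstein polynomial, so $j\neq0$. Modulo $11$ the values at $p=0,\dots,10,\infty$ are
$$0,7,5,\infty,6,8,4,\infty,0,5,9,\infty,$$
whereas $1728\equiv j_5\equiv1$ and $j_6\equiv2$.

\emph{Type $53211$.} The four points are $0,q$ and the roots of $(q+1)t^2+(12q+11)t-(4q+1)^2$, where $q\ne-1$. We get
$$j=\frac{256(\mu+1)^3}{\mu},\qquad \mu=\frac{q^2(4q+5)^3}{(4q+1)^2(1-q)^3}.$$
The rational numbers $\mu$ giving the values \eqref{jvalues} are
$$-1;\qquad -4,\ \tfrac12;\qquad -125;\qquad \tfrac{64}9,\ -\tfrac{81}8,\ \tfrac1{72}.$$
On $\PP^1(\FF_{11})$ the function $\mu$ takes only the values $0,2,3,4,7,8,9,\infty$. This excludes $-1,\frac12,\frac{64}9,-\frac{81}8$, which reduce to $10,6,1,5$. On $\PP^1(\FF_{13})$ it takes only the values $0,2,4,8,9,10,12,\infty$, which excludes $-125\equiv5$. The equation $\mu=-4$ reads $(20q^2+5q+2)^2=0$ and has no real root. Finally, $\mu=\frac1{72}$ reads
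$$(q+1)(4624q^4+12616q^3+9009q^2-4q-1)=0,$$
and the quartic has no root modulo $7$.
\end{proof}

\subsection{Conic bundles and cubic pencils.}
A conic bundle $S\to\PP^1_u$ presents $S$ as the minimal resolution of a double cover
$$y^2=\phi(u,t)=At^2-2Bt+C,$$
where $A,B,C$ are binary quartics in $u=(u_0:u_1)$. Put $D=B^2-AC$. By semi-stability, each quartic $\phi(\cdot,t)$ has at most double roots. We call the bundle \emph{reduced} if $A,B,C$ have no common root, that is, if no conic contains a section twice. Two disjoint sections joined by a chain of $k-1$ components of a fiber form a singular conic, which gives a root of $D$ of multiplicity $k$.

\begin{lem}\label{conic}
A surface of type $9111$, $8211$, $6321$ or $5511$ has a reduced conic bundle with $D=u_0^8$, $u_0^8$, $u_0^5u_1^3$ or $u_0^4u_1^4$ respectively. A surface with five singular fibers has a reduced conic bundle for which $D$ has a root of multiplicity at least three.
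\end{lem}

\begin{proof}
For the first assertion take the following singular conics.
$$
\begin{array}{ll}
9111:&(O,\Th_0,\dots,\Th_6,2\sigma)\\
8211:&(O,\Th_0,\dots,\Th_6,3\sigma)\\
6321:&(O,\Th_0,\dots,\Th_3,3\sigma),\ (4\sigma,\Th_1',\Th_2',5\sigma)\\
5511:&(O,\Th_0,\Th_1,\Th_2,2\sigma),\ (3\sigma,\Th_1',\Th_2',\Th_3',4\sigma)
\end{array}
$$
Conics in the same row are disjoint, and they account for all eight roots of $D$.

With five singular fibers, a generator $\sigma$ modulo torsion has height at most $1/2$, and height $1/4$ for type $42222$ \cite{OS}. By \eqref{height} it is disjoint from $O$, and it meets a nonzero component of some fiber with at least three components. Join $O$ to $\sigma$ by a shortest chain in this fiber. The bundle is reduced because $\sigma$ is not divisible by two.
\end{proof}

\begin{lem}\label{plane}
A surface of type $9111$ or $6321$ comes from a pencil of plane cubics with base points of multiplicities $3,3,3$. A surface of type $8211$, $5511$, $53211$ or $43221$ comes from a pencil with base points of multiplicities $3,3,2,1$. Call \emph{marked} the first fiber in the list, or the third for $43221$. Then:
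\begin{enumerate}
\item all nodes of the marked cubic are base points, and the double base point, if there is one, is among them;
\item for $53211$ and $43221$, the fiber $I_3$ gives an irreducible cubic whose node is a triple base point.
\end{enumerate}
\end{lem}

\begin{proof}
Contract the following chains, each beginning with a section.
$$
\begin{array}{ll}
9111:&(O,\Th_0,\Th_1),\ (\sigma,\Th_3,\Th_4),\ (2\sigma,\Th_6,\Th_7)\\
6321:&(O,\Th_0,\Th_1),\ (3\sigma,\Th_3,\Th_4),\ (2\sigma,\Th'_2,\Th'_1)\\
8211:&(O,\Th_0),\ (\sigma,\Th_2,\Th_3),\ (3\sigma,\Th_6,\Th_5),\ (2\sigma)\\
5511:&(O,\Th_0),\ (3\sigma,\Th_3,\Th_2),\ (4\sigma,\Th'_3,\Th'_4),\ (\sigma)\\
53211:&(O,\Th_0),\ (3\sigma,\Th_3,\Th_2),\ (\sigma,\Th'_1,\Th'_2),\ (6\sigma)\\
43221:&(O,\Th''_0),\ (\tau,\Th_2,\Th_1),\ (2\sigma+\tau,\Th'_2,\Th'_1),\ (3\sigma)
\end{array}
$$
By \eqref{height} the chains in each row are disjoint. They contain nine curves, so the result is $\PP^2$. A chain of length $m$ gives a base point of multiplicity $m$.
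\end{proof}

\section{Rigid Calabi--Yau threefolds}

A \emph{Calabi--Yau threefold} is a compact Moishezon manifold of dimension three with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. It is \emph{rigid} if $b_3=2$. A \emph{correspondence} between two of them is an irreducible threefold with dominant rational maps to both, under which their holomorphic $3$-forms have proportional pull-backs. It induces an isomorphism on $H^{3,0}$, and being in correspondence is transitive.

Let $S_1,S_2$ be non-isogenous surfaces, with generic fibers $E_1,E_2$, such that $X=S_1\times_{\PP^1}S_2$ has exactly five singular fibers. Suppose that one of them, say $S_1$, is a Beauville surface and the other has five singular fibers. Then $X$ has one \emph{extra fiber} $E\times I_k$ with $E$ smooth. We place it at $t=\infty$, and we let the \emph{index} $n$ be the least value of $k$ in the isogeny class of $S_2$. In all other cases we put $n=1$. By Lemma \ref{isog}, $n\in\{1,2,3,4,5,7,8\}$, and $n$ is $5$ or $7$ exactly when $k$ is. This section is devoted to the following result.

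\begin{thm}\label{main}
\begin{enumerate}
\item If $n\ne5,7$, then $\hat X$ is in correspondence with a rigid Calabi--Yau threefold $Y$.
\item If $S_1$ and $S_2$ are defined over $\QQ$, then $n\neq5,7$, so such a $Y$ always exists.
\item We can take $Y$ birational to a double octic if $n=1$ or $n=4$. The same holds for $n=2$, unless $E_1[2]$ and $E_2[2]$ are isomorphic irreducible monodromy representations.
\end{enumerate}
\end{thm}

Isogenies of the factors give correspondences. So we assume that every Beauville factor has one of the four types of Lemma \ref{isog}, that $k=n$, and that for $n=1$ there is no fiber $I_0\times I_m$ or $I_m\times I_0$ with $m>1$. For $n=3$ the surface $S_2$ is then of type $53211$ or $43221$. For $n=4$ it is of type $54111$, and for $n=8$ it is torsion-free of type $81111$.

\subsection{Cohomology and resolutions.}
For a smooth threefold $U$ let $\HH(U)=W_3H^3(U,\QQ)$. This is the image of $H^3$ of any smooth compactification. We call a prime divisor \emph{regular} if its smooth compact model has $H^1=0$. We use the following facts.
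\begin{itemize}
\item[(H1)] For $U\subset U'$ open, $\HH(U')\to\HH(U)$ is onto. Its kernel is spanned by the Gysin images of $H^1$ of the smooth compact models of the divisors in $U'\setminus U$ \cite{De}. Pull-back by a finite \'etale cover is injective on $\HH$, and for a Galois cover its image is the space of invariants.
\item[(H2)] For a smooth family of K3 surfaces $U\to V$ over an open set $j\colon V\subsetneq\PP^1$, we have $\HH(U)=H^1(\PP^1,j_*R^2)$ \cite{Zu}.
\item[(H3)] We have $b_3(\hat X)=2n$, and the Gysin images of any $n-1$ components of the extra fiber span a subspace of codimension two \cite[\S3]{HV}. So $\dim\HH(U)\le2$ for each open set $U\subset\hat X$ missing $n-1$ of these components.
\end{itemize}
A Moishezon threefold with trivial canonical bundle and $b_3\le2$ is a rigid Calabi--Yau threefold. Indeed, otherwise Serre duality gives holomorphic forms $\alpha,\beta$ of degrees $1,2$ with $\alpha\wedge\beta\ne0$, and then $\bar\alpha\wedge\beta$ is a nonzero class in $H^{2,1}$.

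A crepant resolution of a threefold is unique outside a finite set, so local analytic crepant resolutions can be glued. The singularity
\begin{equation}\label{cA}
\alpha\beta=f(z_1,z_2)
\end{equation}
has one if the irreducible factors $f_i$ of $f$, possibly repeated, define smooth curves: blow up the ideals $(\alpha,f_i)$ in turn. A reference to \eqref{cA} will always include this condition. For a double cover, it is crepant to blow up a smooth double or triple curve of the branch divisor and normalize.

We also record a consequence of the Hurwitz formula.

\begin{lem}\label{hurwitz}
Consider a connected cover of $\PP^1$ which is unramified outside four points and has local monodromies of order at most two. It is rational if and only if one of the four monodromies has a fixed point. In particular it is rational if its degree is odd.
\end{lem}

\subsection{Correspondences with Jacobian fibrations.}
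For two quadratic polynomials $\phi_i=A_it^2-2B_it+C_i$ put $D_i=B_i^2-A_iC_i$ and $2P=A_1C_2+A_2C_1-2B_1B_2$. The curve $y_1^2=\phi_1$, $y_2^2=\phi_2$ is an intersection of two quadrics, with Jacobian
\begin{equation}\label{jac}
v^2=w(w^2+2Pw+D_1D_2).
\end{equation}
With $\lambda=\phi_1/\phi_2$, the map $w=D_2\lambda$, $2v=D_2y_1y_2\,d\lambda/dt$ has degree four and pulls $dw/v$ back to $2\,dt/(y_1y_2)$.

\begin{prop}\label{p14}
If $n=1$ or $n=4$, then $\hat X$ is in correspondence with a rigid Calabi--Yau threefold birational to a double octic.
\end{prop}

\begin{proof}
Take the conic bundles $y_1^2=\phi_1(u,t)$ and $y_2^2=\phi_2(x,t)$ of Lemma \ref{conic}, with one change. If $n=4$, use on $S_2$ the bundle with the conic $2O+2\Th'_0+\Th'_1+\Th'_3$, lying over a point with local parameter $\epsilon$. As $S_2$ has no torsion, no other conic contains a section twice. The double cover has a single singular point over $\epsilon=0$, of type $A_3$. So $\phi_2/\epsilon$ defines a curve which is smooth and simply tangent to $\epsilon=0$ at $t=\infty$. Hence $D_2$ has order three at $\epsilon=0$, and $P=\epsilon P'$ with $P'|_{\epsilon=0}$ proportional to $A_1$. The quartic $A_1$ has simple roots and is prime to $D_1$, since $S_1$ has a smooth fiber at infinity.

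We get a genus one fibration $\hat X\to Q=\PP^1_u\times\PP^1_x$. Equation \eqref{jac} defines a Weierstrass threefold $W\to Q$ with trivial dualizing sheaf, and the map $\hat X\dashrightarrow W$ respects the $3$-forms. Factor $D_i=d_id_i'$ with $\deg d_1=\deg d_2'=5$. The substitution $w=d_1d_2s$ shows that $W$ is birational to the double octic
$$y^2=d_1(u)d_2(x)+2P(u,x)+d'_1(u)d'_2(x)$$
over $\PP^3$ with coordinates $(u_0:u_1:x_0:x_1)$.

\emph{A smooth model.} Away from the line $\epsilon=0$, neither $\phi_i$ vanishes identically in $t$. So $\hat X\to Q$ has local analytic sections there, and it is locally bimeromorphic to its Jacobian $W$, compatibly with the $3$-forms. Outside finitely many points of $Q$, both $\hat X$ and the crepant resolution of $W$ are locally families of relatively minimal elliptic surfaces, so these identifications are biregular. Over a small neighborhood of each remaining point we glue in the corresponding part of $\hat X$.

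Along $\epsilon=0$ the branch divisor is $w(w^2+2\epsilon P'w+\epsilon^3D)$, where $D$ is $D_1$ times a unit. Blowing up a triple curve twice gives the charts
$$w_1\epsilon_2(w_1+2P'+\epsilon_2D),\qquad \epsilon w_2(\epsilon w_2^2+2P'w_2+D).$$
These have normal crossings over $\epsilon=0$, except at the roots of $D$. There the local form is $\epsilon w_2(w_2+u^m)$, and we blow up $w_2=u=0$ repeatedly. Finally we blow up the double curves. We obtain a smooth model $Y\to Q$ with trivial canonical bundle, in which all divisors over $\epsilon=0$ are rational.

\emph{Rigidity.} Let $Y^0$ be the part of $Y$ over the complement of the curve $D_1D_2(P^2-D_1D_2)=0$. It has a finite \'etale cover by an open subset of $\hat X$ as in (H3), so $\dim\HH(Y^0)\le2$. We show that the divisors in $Y\setminus Y^0$ have zero Gysin image.

A divisor over a point of $Q$ comes from a product of two components of singular fibers, so it is rational. Over an $m$-fold root of $D_1$ or $D_2$, other than $\epsilon=0$, the fiber is $I_{2m}$. Its components are ruled over the line or, if $m\geq2$, over the double cover of the line given by $\sqrt P$. This double cover is the fiber of the other surface over the double root $t$ of $\phi_i$. For $m\ge2$ that value of $t$ is singular for both surfaces, so these divisors are rational.

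Let $\Gamma$ be another component of $P^2=D_1D_2$. If $\phi_1,\phi_2$ have only one common root along $\Gamma$, the fiber is $I_1$. Away from finitely many fibers, the Gysin image of the divisor over $\Gamma$ is then pulled back from $H^3(Q)=0$.

Otherwise $\phi_1$ and $\phi_2$ are proportional along $\Gamma$, and $Y$ has two divisors ruled over $\Gamma$. We claim that $\Gamma$ is rational. The two maps $(A_i:B_i:C_i)\colon\PP^1\to\PP^2$ have the same image. If it were a line, a change of $t$ would give $\phi_1=ft^2+g$, with $f,g$ coprime and having at most double roots. Then $D_1=-fg$ would have no triple root, a contradiction. For $n=4$ the two maps are given by forms of degrees $4$ and $3$, so this case does not occur. For $n=1$ either both maps are birational, and $\Gamma$ is rational, or both are double covers of a conic. In the latter case $\Gamma$ has bidegree at most $(2,2)$, and $\phi_1/\phi_2$ is a square on it. If $\Gamma$ were elliptic, $\hat X$ would contain a divisor ruled over $\Gamma$ by components of fibers $I_2$. This divisor has degree $-2$ on its ruling, so its Gysin map is injective. That contradicts the rigidity of $\hat X$.
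\end{proof}

\subsection{Correspondences with abelian and Kummer fibrations.}

\begin{lem}\label{glue}
If $E_1[n]\cong E_2[n]$ as monodromy representations, then $\hat X$ is in correspondence with a rigid Calabi--Yau threefold.
\end{lem}

\begin{proof}
We may assume $n>1$. The graph of the isomorphism extends over $t=\infty$ to an \'etale group of translations of $X$. It acts freely, because it does so on the first factor, and it permutes the $n$ components of the extra fiber transitively. Take the quotient over the complement of the four common singular values.

Near one of these values the quotient is a family $(\CC^*)^2/\{c_\nu(t)t^\nu\}$, where $\nu$ runs through a sublattice of finite index in $\ZZ^2$ and the $c_\nu$ are pairs of units. Fill it in by Mumford's construction \cite{Mu,Na}, using the triangulation of $\mathbb R^2$ by the lines on which $x$, $y$ or $x+y$ is an integer. The total space is smooth, the new divisors are toric, and $dt\wedge d\log z_1\wedge d\log z_2$ extends without zeros. The isogeny from $\hat X$ extends meromorphically. So we obtain a Moishezon manifold $Y$ with trivial canonical bundle.

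By (H1) and (H3), it remains to see that the Gysin image of the irreducible fiber at infinity vanishes. Its pull-back to $X$ comes from $H^3(S_1)=0$.
\end{proof}

\begin{prop}\label{p2}
Theorem \ref{main} holds for $n=2$.
\end{prop}

\begin{proof}
By Lemma \ref{glue} we may assume that the $E_i[2]$ are not isomorphic irreducible representations. The involution $(-1,-1)$ preserves the two rulings at each node that it fixes, so it lifts to a suitable $\hat X$. It preserves the $3$-form, so its fixed locus is a smooth curve $Z$. Blowing up $Z$ and taking the quotient gives a smooth threefold $Y$ with trivial canonical bundle and
$$H^3(Y)=H^3(\hat X)^+\oplus H^1(Z).$$
The involution preserves both components of the extra fiber and acts by $-1$ on $H^1(E)$. Hence the first summand has dimension two.

The vertical components of $Z$ are exceptional lines. The others correspond to the monodromy orbits in $E_1[2]\times E_2[2]$. They are unramified at infinity, so Lemma \ref{hurwitz} applies. By \eqref{height}, a factor with a $2$-torsion section has a fiber of even index over a common singular value, and there its monodromy is trivial modulo two. A factor without such a section has orbits of sizes $1$ and $3$.
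\begin{itemize}
\item If exactly one factor has a $2$-torsion section, the monodromy at an even fiber of that factor has a fixed point in every orbit.
\item If both have one, we choose $S_1$ in its isogeny class so that two even fibers lie over the same point. The monodromy there is trivial.
\item If neither has one, the two trisections are not isomorphic covers. The orbits then have sizes $1,3,3,9$.
\end{itemize}
Thus $H^1(Z)=0$ and $Y$ is rigid.

Finally, a surface with a reducible fiber at $t_0=0$ has an equation $y^2=t_0x^3+a_2x^2+a_3x+a_4$, where $a_i$ is a form of degree $i$ in $t_0,t_1$. The right side is a quartic form, and $Y$ is birational to the double cover of $\PP^3$ branched along the product of two such quartics (compare \cite{KK}).
\end{proof}

\subsection{Correspondences with triple covers.}

\begin{prop}\label{p3}
Theorem \ref{main} holds for $n=3$.
\end{prop}

\begin{proof}
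Choose $S_1$ in its isogeny class so that the two marked fibers of Lemma \ref{plane} lie over the same point $t_*$. By Lemma \ref{glue} we may assume that $E_1[3]\not\cong E_2[3]$. Let $G_i=tF_i$ be the two pencils, and consider
$$W=\{F_1(x)=F_2(z),\ G_1(x)=G_2(z)\}\subset\PP^5 .$$
It does not depend on the coordinate $t$. The group $\mu_3$ acts on it by scaling $x$. Let $U\subset X$ be the complement of the divisors lying over the curves contracted in Lemma \ref{plane}. Then $W$ is the union of an \'etale $\mu_3$-cover of $U$ and the lines joining $(p;0)$ to $(0;p')$, where $p,p'$ are base points.

\emph{Step 1: a crepant resolution.} Away from the lines, $W$ has only nodes. At a base point of multiplicity $2$ or $3$, let $G$ be the member of the pencil which is singular there. In suitable local coordinates $F=z_1$ and, respectively,
$$G=z_2^2+z_1^2e(z_1)\qquad\text{or}\qquad G=z_2(z_2^2+z_1e(z_1,z_2)),$$
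with $e$ a unit.

At an interior point of a line the equations are $F_1=\lambda F_2$, $G_1=\lambda G_2$, where $\lambda\ne0$ is a local coordinate on the line. The point is smooth unless $p$ and $p'$ are nodes of corresponding cubics. In that case $W$ is the hypersurface $G_1(x_1,x_2)=\lambda G_2(x_1/\lambda,z_2)$. For multiplicities $(2,2)$, $(2,3)$, $(3,3)$ its quadratic part is
$$x_2^2-\lambda z_2^2+(c-c'/\lambda)x_1^2,\qquad x_2^2+cx_1^2-c'x_1z_2,\qquad x_1(cx_2-c'z_2),$$
where $cc'\ne0$. In the last case the cubic term on the kernel has coefficient $c'^3-\lambda c^3$. By the Morse lemma, $W$ is $\alpha\beta=\zeta^m\psi(\zeta,\lambda)$, where $\psi(0,\lambda)$ has at most a simple zero. This is \eqref{cA}.

Now take an end point, say $(0;p')$. It is smooth if $p'$ is simple. Otherwise we eliminate $z_1=F_1(x)$.

If $p'$ is triple we get $G_1(x)=z_2(z_2^2+F_1(x)e)$. This is a triple point, and its blow-up is crepant. The exceptional divisor is the rational cubic surface $G_1=z_2^3$. The singular points on it lie over the nodes of $G_1$, with equation $\alpha\beta=\zeta(\zeta^2+\epsilon F_1e)$. Such a point is a node if $F_1\neq0$ there. If $F_1=0$, the $\epsilon$-axis is singular, and the Morse lemma gives $\alpha\beta=\zeta^2(\zeta+O(\epsilon))$. This is again \eqref{cA}.

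If $p'$ is double we get the double cover branched along $G_1-F_1^2e=0$, where $G_1$ is the marked cubic. All its nodes are base points, so the lines in $\CC^3$ over them are double lines of the branch surface. Write $G_1=x_3f_2(x_1,x_2)+f_3(x_1,x_2)$, and blow up the double line $x_1=x_2=0$. The branch surface becomes
$$x_3f_2(1,\xi)+x_1f_3(1,\xi)+O\big((x_1,x_3)^4\big)=0 .$$
Over the origin it is singular only at common roots of $f_2$ and $f_3$, that is, at lines contained in the cubic. There its quadratic part has rank two, and it is singular along the double line over the second node on that component. So it has normal crossings, and we blow up the remaining double curves.

We obtain a crepant resolution $Y$ of $W$ with rational exceptional divisors. Its canonical bundle is trivial and it dominates $\hat X$.

\emph{Step 2: two local systems.} Choose the coordinate $t$ so that the cubics $F_i=0$ are smooth. Let $C_i$ be the smooth compact model of $\{F_i=1,\ G_i=t\}\subset\CC^3$. It is the cover of the cubic given by a cube root of $F_i/\ell^3$, with $\ell$ linear, and it is branched at the simple and double base points. It is connected. Indeed, otherwise there would be three collinear triple base points, and the pencil would contain a triple line.

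Fix a nontrivial character $\chi$ of $\mu_3$ and put $\WW_i=H^1(C_i)_\chi$. This is the cohomology of the cubic, punctured at the branch points, with coefficients in a local system $\mathcal L$ of rank one. Its rank is $0$ for types $9111$ and $6321$, and $2$ for the other types.

Suppose that the rank is two. The system $\mathcal L$ is defined over $\ZZ[\omega]$, where $\omega$ is a primitive cube root of unity, and it is trivial modulo $1-\omega$. So $\WW_i$ modulo $1-\omega$ has the same composition factors as $E_i[3]$. The latter is irreducible, because its monodromy is generated by unipotent elements and $S_i$ has no $3$-torsion section. Consequently $\WW_i$ is irreducible and $\WW_1\not\cong\WW_2$. Moreover, its monodromy $T_i$ at a common singular value is not scalar, since the index of the fiber is prime to $3$.

To compute $T_i$, cut the punctured cubic along the vanishing cycles $\gamma$ of the fiber of $S_i$. The pieces $\Th^\circ$ correspond to the components of that fiber, and we have an exact sequence
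$$\bigoplus_\gamma H^0(\gamma,\mathcal L)\longrightarrow\WW_i\longrightarrow\bigoplus_\Th H^1(\Th^\circ,\mathcal L).$$
On the term for $\Th$ the monodromy is $\omega^m$, where $m$ is the order of $F_i/\ell^3$ along $\Th$ and $\omega$ depends only on $\chi$. This order is $0$ on components which are not contracted. It is $1$ on the component over a double base point, and $1,2$ on the components over a triple one. The holonomy of $\mathcal L$ along $\gamma$ is given by the difference of the two adjacent orders. So $H^0(\gamma,\mathcal L)\ne0$ only for nodes of the cubic which are not base points, and the monodromy is trivial on these terms. The pieces over a triple base point are annuli with nontrivial holonomy, and contribute nothing. By Lemma \ref{plane} we find that
\begin{itemize}
\item $T_1$ and $T_2$ are trivial at the extra fiber;
\item $(T_i-1)(T_i-\omega)=0$ at $t_*$;
\item $(T_i-1)^2=0$ at the other three singular values.
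\end{itemize}
Put $\mathbb M=\operatorname{Hom}(\WW_2,\WW_1)$. It is unramified at $F_i=0$, where both monodromies are the same scalar. If $\mathbb M\ne0$, then $T_1$ and $T_2$ are conjugate and not scalar at each of the four common singular values. So $\mathbb M$ has rank four, local invariants of dimension two, and no global invariants or coinvariants. The Euler characteristic of $j_*\mathbb M$ is $2\cdot4-4\cdot2=0$. Thus in all cases
\begin{equation}\label{vanish}
H^1(\PP^1,j_*\mathbb M)=0 .
\end{equation}

\emph{Step 3: rigidity.} Let $U'\subset U$ be the complement of the four common singular fibers, and let $U''\subset U'$ be the complement of the extra fiber. Let $Y'$, $Y''$ be their covers in $Y$.

The fibers of $Y''$ are open subsets of $(C_1\times C_2)/\mu_3$. The $\chi$-part of their cohomology lies in degree two, and its part of weight two is $\mathbb M$. By the Leray spectral sequence, $\HH(Y'')_\chi$ is a quotient of \eqref{vanish}, so it is zero. The divisor $Y'\setminus Y''$ is birational to $(C_1\times C')/\mu_3$, where $C'$ is a connected cover of a rational curve. Its $H^1$ is invariant, so $\HH(Y')_\chi=0$ as well. Therefore $\HH(Y')=\HH(U')$, which has dimension at most two by (H3).

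The remaining non-exceptional divisors are the components of surfaces birational to $(C_1'\times C'_2)/\mu_3$, where $C'_i$ is the induced cover of a component of a singular cubic. They are regular unless one $C_i'$ is disconnected and the other has positive genus. Over $t_*$ both are connected, being ramified at the nodes. Over the other three points, $H^1(C_i')_\chi$ is a subspace of $\WW_i$ fixed by $T_i$ on which the hermitian intersection form is nondegenerate. The fixed line of a nontrivial unipotent isometry in rank two is isotropic, so this subspace is zero. Hence all these divisors are regular, and $b_3(Y)\le2$.
\end{proof}

\subsection{Correspondences with fibrations over $\FF_4$.}

\begin{prop}\label{p8}
Theorem \ref{main} holds for $n=8$.
\end{prop}

\begin{proof}
By Lemmas \ref{conic} and \ref{forms} the two surfaces are
$$y_1^2=\phi=At^2-2Bt+C,\qquad y_2^2=x^3+ax^2+(tx+b)^2 .$$
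Put $t_0=B/A$, $\kappa=\sqrt D/A$, $t_1=t_0+\kappa$ and $t_2=t_0-\kappa$. The quartic $A$ has simple roots and is prime to $D$. At a root of $D$ the value of $t_0$ is a singular value of $S_1$. Moreover $t_0$ is unramified there, because $\kappa^2$ vanishes to order at least three and $\phi(\cdot,t)$ has no triple root.

The substitution $x=-\eta^2-a$ identifies the curve of nonzero $2$-torsion points of $S_2$ with
$$R:\quad(\eta+t)(\eta^2+a)=b .$$
This triple cover of $\PP^1_t$ is simply branched over the four common singular values.

\emph{Step 1: an auxiliary curve.} Let $\Phi$ be the normalization of $\phi=0$, and let $\mathcal C$ be that of $\Phi\times_{\PP^1}R$. We claim that there is a factorization $D=dd'$, with $d=1$ or $d=u_0u_1$, such that the double cover of $\mathcal C$ given by $\sqrt d$ has no anti-invariant $H^1$.

The components $\Phi'$ of $\Phi$ are rational, since $D$ has at most two distinct roots. If $\Phi'\times_{\PP^1}R$ is irreducible, then it is rational by Lemma \ref{hurwitz}, because every local monodromy has a fixed point on $R$. If this holds for all $\Phi'$, we take $d=1$.

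Otherwise some $\Phi'$ dominates $R$. As $\Phi$ has degree four, $\Phi=\PP^1\sqcup R$. Since $\Phi$ is a torsor under $E_1[2]$, we get $E_1[2]\cong E_2[2]$, so $S_1$ is of type $9111$ or $5511$. A surface of type $9111$ has a symmetry of order three on the base, which would make the four ramification points on $R$ equianharmonic. But they are the roots of $(\eta^2+a)^2+2b\eta$, whose quadratic invariant is $16a^2\ne0$. So $S_1$ is of type $5511$, and we take $d=u_0u_1$. On each component of $\Phi$ the function $u$ is a coordinate, and $t$ is unramified at both roots of $d$. The curve $\mathcal C$ consists of two copies of $R$ and the Galois closure of $R$, which is elliptic. The cover $\sqrt d$ has two branch points on each copy of $R$, and it is connected and \'etale over the Galois closure. This proves the claim.

\emph{Step 2: the correspondence.} Put $e=x+a$, $g=t_1+b/x$ and $\nu=h-e-2\kappa g$. Define new variables $h,z$ by
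$$t=t_1+2\kappa(e+g^2)/\nu,\qquad y_1y_2=2\kappa(e+g^2)z/\nu^2 .$$
With $H=\kappa^2-h$ and
$$q_1=(t_0x+b)^2-Hx^2,\qquad q_2=(x+a+\kappa^2+H)^2-4\kappa^2H,$$
we find $t-t_2=2\kappa q_1/(x^2\nu)$ and $y_2^2=x^2(e+g^2)q_2/\nu^2$. Hence
$$z^2=Aq_1q_2,\qquad \frac{dx\wedge dt}{y_1y_2}=-\frac{dx\wedge dh}{z}.$$
Neither identity depends on the sign of $\kappa$. Apply \eqref{jac} to $Aq_1$ and $q_2$, viewed as quadratics in $x$. After putting $r=Ah$ and rescaling $w$ by $2A^2$, we get $v^2=w(w^2+2Pw+DL^2)$, where now
\begin{align*}
P&=(r+C)\big((r-aA)^2+4aD\big)+2bB(Ar-aA^2-2D)+b^2A^3,\\
L&=4b(D-Ar)=4bA^2H .
\end{align*}
Substituting $d\cdot w^2$ for $w$, we pass to the double cover
\begin{equation}\label{quartic}
W:\quad y^2=d\,w^4+2Pw^2+d'L^2 .
\end{equation}
All these maps respect the $3$-forms up to constants. The variable $r$ has weight four with respect to $u$. If $\epsilon=0$ is the negative section of $\FF_4$, the homogeneous equation
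$$y^2=\epsilon(\epsilon d\,w^4+2Pw^2+\epsilon^3d'L^2)$$
defines a double cover of a $\PP^1$-bundle over $\FF_4$ with trivial dualizing sheaf.

Writing $H=\theta^2$, we have the identity
\begin{equation}\label{factor}
P-\sqrt D\,L=A^3\gamma(\theta)\gamma(-\theta),\qquad\gamma(\theta)=(t_0+\theta)\big(a+(\kappa+\theta)^2\big)-b .
\end{equation}
So the curve $P^2=DL^2$ is the image of $\mathcal C$ under $r=\eta(2\sqrt D-A\eta)$, where $\eta=\kappa+\theta$ and $\sqrt D=B-At$. On this curve $L=b\,(\partial r/\partial\eta)^2$.

At a root of $D$ the cubic $\gamma$ has one double and one simple root. We claim that $\gamma(0)\neq0$ there. Otherwise $b=at_0$ and $t_0^2=4a$, and we can scale to $a=1$, $b=2$. The four singular values are then the roots of $(t-2)(t^3+2t-14)$. Their $j$-invariant is $-2^{13}29^3/11^3$, which is not in \eqref{jvalues}. It follows that $\gamma(\theta)$ and $\gamma(-\theta)$ have no common root. Recall that $t_0$ is unramified. We conclude that the curve $P=0$ meets the line over a root of $D$ in two of its smooth points, one transversal and one of simple tangency, and that $L\ne0$ at both.

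\emph{Step 3: a crepant resolution.} We go through the points of $\FF_4$, first those with $\epsilon\ne0$.

(a) Let $DL\ne0$. The singularities are $\alpha\beta=P^2-DL^2$. A branch of this curve is either a graph over the $u$-line, or comes from a branch of $\mathcal C$ ramified over $u$. In the second case $\eta$ is a local parameter on it, because $\Phi$ and $R$ have only simple ramification over $t$. Since $L\ne0$, so is $r$. Thus we have \eqref{cA}.

(b) Let $DL=0$ and $P\ne0$. The singularities are $\alpha\beta=d'L^2$, which is \eqref{cA}.

(c) Let $L=P=0$. Then $AD\ne0$. With $M=\sqrt DL$ the equation becomes $y^2=w^4+2Pw^2+M^2$. Blow up $w=M=0$. The only singular point over the given one is the origin of the chart $M=wM_1$, where
$$y^2=s^2+2(P-M),\qquad s=w+M_1,\quad s'=w-M_1,\quad 4M=s^2-s'^2 .$$
The right side is even in $s$, and for a suitable sign of $\sqrt D$ the coefficient of $s^2$ is nonzero. On $s=0$, $H$ is a unit times $s'^2$. By \eqref{factor} the singularity is $\alpha\beta=\gamma(\theta)\gamma(-\theta)$. The curve $\gamma=0$ is locally $\Phi\times_{\PP^1}R$, which has at most nodes. So we have \eqref{cA}.

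(d) Let $D=P=0$, with $u$ a local parameter. The equation is $y^2=c\,u^iw^4+2Pw^2+c'u^j$, where $c,c'$ are units, $i\le1$ and $i+j\ge3$. In suitable coordinates $2P=\rho$ or $2P=\rho^2-u$. As long as $j\geq2$, blow up $u=w=0$. One chart has the same form with $(i+2,j-2)$ in place of $(i,j)$. The other is
$$y^2=2P+c\,u_1^iw^{i+2}+c'u_1^jw^{j-2},\qquad u=u_1w .$$
The result is smooth if $2P=\rho$. If $2P=\rho^2-u$, its singular points are the origins of the latter charts and, for $i,j\ge1$, the zeros on $u=\rho=y=0$ of $c\,u^{i-1}w^2+c'u^{j-1}w^{-2}-1$. Since $i+j\ge3$, all of them are nodes.

(e) Let $\epsilon=0$. At $w=\infty$ and $w=0$ the local form is $y^2=\epsilon(w^2+\epsilon^i\xi^j)$, with $i=1$ and $i=3$ respectively, where $\xi$ is a coordinate along $\epsilon=0$. Blow-ups of $w=\xi=0$ reduce $j$ to $0$ or $1$. Then blow-ups of $w=\epsilon=0$ leave only normal crossings in the branch divisor.

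We obtain a smooth model $Y$ of $W$ with trivial canonical bundle.

\emph{Step 4: rigidity.} Consider the K3 fibrations of $Y$ and $\hat X$ over $\PP^1_u$. If $D(u)\ne0$, the fiber $Y_u$ is birational to an elliptic surface over $\PP^1$ with a singular fiber, so it is regular. If $D(u)=0$, its components are ruled over the $r$-line or over the nodal curve $y^2=P$, so they are rational. By (H1) and (H2), $H^3(Y)=H^1(\PP^1,j_*R^2)$.

By Step 2, a general $Y_u$ has one fiber $I_4^*$ at $\epsilon=0$, one $I_2$ at $L=0$, and six $I_2$ at $P^2=DL^2$. Their components and a multisection span a local system $\mathbb N$ of rank $17$, and $R^2=\mathbb N\oplus\mathbb T$. The components of the first two fibers are defined over the rational curves given by $\sqrt d$ and $\sqrt{d'}$. The components of the other six are parametrized by the double cover $\sqrt d$ of $\mathcal C$, and the sum of each pair is the constant class of a fiber. By Step 1, $H^1(\PP^1,j_*\mathbb N)=0$.

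A general $\hat X_u$ is the quadratic base change of $S_2$ branched at $t_1,t_2$. The sections $O,\sigma$ and the two fibers $I_8$ span a local system $\mathbb N_X$ of rank $17$, with orthogonal complement $\mathbb T_X$. The Gysin images of the components of the extra fiber restrict to $H^1(\PP^1,j_*\mathbb N_X)$. By (H3), $\dim H^1(\PP^1,j_*\mathbb T_X)\le2$.

It remains to see that $\mathbb T\cong\mathbb T_X$. For this, regard $A,B,C,a,b,d$ as independent parameters. The surfaces $\hat X_u$ then have three moduli, so a very general one has Picard number $17$. For it, $\mathbb T_X$ and $\mathbb T$ are the transcendental parts, and Step 2 gives an isomorphism between them. This isomorphism is determined by its effect on the $2$-form, so it does not depend on the sign of $\kappa$. It is therefore an isomorphism of local systems on the open set of parameters where the fiber types are as above. We restrict it to our family and obtain $b_3(Y)\le2$.
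\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (3) follow from Propositions \ref{p14}, \ref{p2}, \ref{p3} and \ref{p8}. Part (2) is Proposition \ref{notQ}.
\end{proof}

\begin{ex}\label{example}
Consider the surfaces
$$y^2=x\big(x^2+(t^2+4t-2)x+(t-1)^4\big),\qquad y^2=x\big(x^2+(t^2-5t-2)x+9t\big).$$
Up to constants their discriminants are $t^2(t-1)^8(t^2-8t+4)$ and $t^2(t-1)^2(t^2-8t+4)$. They are of types $8211$ and $62211$, and their product has a fiber $I_0\times I_6$ at infinity. So the third exception of \cite{Ka} does occur over $\QQ$. It has index three and is covered by Proposition \ref{p3}.
\end{ex}

\begin{rem}
We have not proved the double octic part of the conjecture for $n=3$, for $n=8$, or in the excluded case of $n=2$. The complex products of index $5$ and $7$ also remain open. Our constructions are made over $\CC$, and we make no claim about the field of definition of $Y$ or of the correspondence.
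\end{rem}

\end{document}
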